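\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Blowup from sign conditions for the 2D Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inviscid 2D Boussinesq equations in the hyperbolic flow scenario at a boundary, with the exact Biot-Savart law and the exact vorticity stretching term. We prove an a priori estimate for all classical solutions. It bounds the increase of the density away from the stagnation point in terms of the remaining lifespan, the energy, and \emph{lower} bounds on the vorticity and on two directional derivatives of the density. It follows that a steep density front which keeps these signs, up to a tolerance, becomes singular within the free-fall time, up to a logarithmic factor. The proof uses no upper bound on the vorticity, no profile and no computer assistance. We do not prove that the signs persist. They do persist if the stretching term is evaluated on the boundary, and for that system we obtain blowup unconditionally.
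\end{abstract}
\maketitle

\section{Introduction}
The inviscid Boussinesq equations for a vorticity $\om$ and a density $\rho$ in two dimensions are
\begin{equation}\label{Bouss}
\begin{split}
\om_t+u\cdot\nabla\om&=\rho_{x_1},\\
\rho_t+u\cdot\nabla\rho&=0,
\end{split}
\end{equation}
where
\begin{equation}\label{BS}
u=\nabla^\perp\psi=(-\psi_{x_2},\psi_{x_1}),\qquad -\Delta\psi=\om .
\end{equation}
They describe a stratified fluid under gravity, and they closely resemble the axisymmetric 3D Euler equations away from the axis. In the \emph{hyperbolic flow scenario} of Luo and Hou \cite{LH}, the fluid lies above a wall $x_2=0$, with $\rho$ even and $\om$ odd in $x_1$. Heavy fluid runs along the wall from both sides towards the origin and expels the light fluid along the vertical axis.

There is a simple explanation of why this should produce a singularity. If $\rho$ increases in $x_1$, the vorticity it generates in the first quadrant is positive. Positive vorticity compresses the fluid towards the axis, and compression increases $\rho_{x_1}$. Hoang, Orcan-Ekmekci, Radosz and Yang \cite{HORY} identified two obstacles to making this rigorous. One has to control the sign of $\rho_{x_1}$. Even granted the sign, one has to quantify the feedback through the nonlocal law \eqref{BS} while the vorticity grows. They avoided the first obstacle by replacing $\rho_{x_1}$ with $\rho/x_1$, and the second by replacing \eqref{BS} with a sign-definite model law.

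This paper removes the second obstacle for the system \eqref{Bouss}--\eqref{BS} itself. We show that sign information alone forces blowup in finite time.

\subsection{Motivation and discussion}
Work on the hyperbolic scenario usually starts from the formula of Kiselev and \v{S}ver\'ak \cite{KS}, which writes the velocity as a hyperbolic main term plus an error controlled by $\|\om\|_{L^\infty}$. For \eqref{Bouss} this error need not be smaller than the main term. The absence of a dominant term or a small parameter is singled out as the main difficulty in \cite[Section 6]{K}. We therefore do not try to show that the error is small. Two other facts take its place.
\begin{itemize}
\item If $\om\ge0$, the stream function is superharmonic, and near the origin it lies above a multiple $S(t)x_1x_2$ of the stream function of a pure strain. The difference $\psi-Sx_1x_2$ may be large and its gradient has no sign. But when a monotone density is integrated against a suitable weight, only the sign of the difference itself matters.
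\item Vorticity can be carried away from the place where it is produced. For nonnegative vorticity, the rate of this loss is bounded by the same quantity $S(t)$, up to a logarithm of the energy. So the fluid is compressed whether the vorticity stays or leaves.
\end{itemize}
Neither fact needs a pointwise upper bound on $\om$. In particular, the upper barrier of \cite{HORY} has no counterpart here.

\subsection{Simplified picture of the argument}
Suppose that at distance $L$ from the origin the density exceeds its value at the origin by $\la$. As long as this front has not advanced, it generates vorticity at the rate $\la/L$. By the second fact, $\int S\,dt$ then becomes large within a time comparable to the free-fall time $\sqrt{L/\la}$, up to a logarithmic factor. By the first fact, the front advances. We obtain the same configuration with
\[
L\to L/256,\qquad \la\to\la/4 .
\]
The new free-fall time is eight times shorter. Infinitely many steps therefore fit into a finite time, while the slope $\la/L$ tends to infinity.

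\subsection{Related results}
Blowup was proved for one-dimensional models of the scenario in \cite{CKY,six}, and for two-dimensional models with simplified Biot-Savart laws in \cite{HORY,KT}. For \eqref{Bouss} itself, Elgindi and Jeong \cite{EJ} obtained blowup in sectors. On the half-plane, Chen and Hou proved blowup for $C^{1,\alpha}$ velocities \cite{CH1}, and for smooth data near a numerically constructed profile by a computer-assisted proof \cite{CH2}. More recently, multiscale cascades have produced smooth singular solutions without a boundary, first with a smooth force \cite{AB} and then, following \cite{OAI}, without one. For the unforced Boussinesq results of Chen, Hou and Xiang and of Shao, Wei and Zhang, see the account in \cite{SWZ}.

The existence of smooth singular solutions is thus known. Those proofs follow a particular profile or cascade in detail, whereas our question is which qualitative properties force a solution to become singular. The closest result in this direction is due to Kiselev, Park and Yao \cite{KPY}. From symmetry and sign conditions on the data alone, they deduce polynomial growth of $\om$ and $\nabla\rho$. We assume more, namely sign information during the evolution, and deduce finite time blowup. We know of no earlier criterion of this kind for \eqref{Bouss} at a smooth boundary. Geometric criteria such as \cite{CFM} go in the opposite direction and exclude blowup. For other equations, boundary singularities were derived from sign and geometric information in \cite{KRYZ} (modified SQG patches) and \cite{Z} (the Muskat problem).

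Several of our tools are borrowed. The lower bound for $\psi$ is a corner version of the uniform Hopf lemma \cite{BC}, and its kernel is that of the main term in \cite{KS}. The symmetrization in Lemma \ref{lem:prod} is due to Delort and Schochet \cite{D,Sch}. Its use with weights of high order goes back to work on vorticity confinement \cite{ISG}. An induction over scales with summable times appears for a one-dimensional model in \cite{CKY}.

\subsection{Plan of the paper}
The results are stated in Section \ref{sec:results}. Section \ref{sec:velocity} contains the bounds for the stream function, and Section \ref{sec:front} the single step of the induction. The theorems are proved in Section \ref{sec:proofs}. Estimates for the Green's function are collected in the Appendix.

\section{Problem statement and main results}\label{sec:results}
Let $Q=(0,\infty)^2$ and $Q_R=Q\cap\{|x|<R\}$. By a \emph{classical solution} on $Q_R\times[0,T]$ we mean a pair $u,\rho\in C^1(\overline{Q_R}\times[0,T])$ such that $\operatorname{div}u=0$,
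\[
u_1=0\ \text{ on }\{x_1=0\},\qquad u_2=0\ \text{ on }\{x_2=0\},
\]
and \eqref{Bouss} holds in the sense of distributions with $\om=\partial_2u_1-\partial_1u_2$. Then \eqref{BS} holds with $\psi=0$ on both axes. Nothing is prescribed on the arc $|x|=R$, so every smooth solution with the symmetry of the hyperbolic scenario restricts to a classical solution. The origin is a stagnation point, and $\rho(0,t)$ is constant.

\begin{definition}\label{def:mono}
Let $0<\ka\le1$ and $A\ge0$. A solution is \emph{$(\ka,A)$-monotone} on a set if, on that set,
\begin{equation}\label{mono}
\om\ge-A,\qquad \rho_{x_1}\ge-A^2,\qquad \rho_{x_1}-\ka\rho_{x_2}\ge-A^2 .
\end{equation}
\end{definition}

Every classical solution satisfies \eqref{mono} for some $A$. The point of the following estimate is that $A$ does not bound $\om$ or $\rho_{x_1}$ from above.

\begin{theorem}\label{thm:main}
For every $\ka\in(0,1]$ there are constants $C,c>0$ with the following property. Let $(u,\rho)$ be a classical solution which is $(\ka,A)$-monotone on $Q_R\times[0,T]$, and let $\|u(\cdot,t)\|_{L^2(Q_R)}\le E$ for $0\le t\le T$. Then for all $x\in Q$ with $x_2\ge\ka x_1$ and $|x|\le cR$,
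\begin{equation}\label{main}
\rho(x,0)-\rho(0,0)\le C|x|\,\ell^4\Big(\frac1T+A\ell+\frac{E}{R^2}\Big)^2,
\qquad \ell=\log\frac{R}{|x|}.
\end{equation}
\end{theorem}

To turn this into statements about blowup, consider the channel $\T\times[0,\pi]$, $\T=\R/2\pi\mathbb{Z}$, with impermeable walls. We take smooth data $(u_0,\rho_0)$ for which $\rho_0$ and the vertical velocity are even in $x_1$ and the horizontal velocity is odd. We write $\Omega=(0,\pi)^2$, and $T_s\in(0,\infty]$ for the lifespan of the smooth solution.

\begin{corollary}\label{cor:front}
Let $\ka\in(0,1]$ and $K>0$. There are $C=C(\ka)$ and $b_*=b_*(\ka,K)>0$ such that the following holds for $0<b\le b_*$. Suppose that
\[
\|u_0\|_{L^2(\Omega)}+\|\rho_0\|_{L^\infty}\le K,\qquad \rho_0(b,b)-\rho_0(0,0)\ge1,
\]
and put
\[
T_b=C\sqrt b\,\log^2\frac1b,\qquad A_b=\frac1{T_b\log(1/b)} .
\]
If the solution is $(\ka,A_b)$-monotone in $Q_{b^{1/5}}$ at all times $t\in[0,T_b]\cap[0,T_s)$, then it blows up, and $T_s\le T_b$.
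\end{corollary}

If the signs hold exactly, the initial front need not be steep.

\begin{theorem}\label{thm:channel}
Suppose that $\om_0\ge0$ in $\Omega$ and that $\rho_0(x_1,0)>\rho_0(0,0)$ for all small $x_1>0$. Suppose that there are $\ka,R>0$ such that, for all $t<T_s$,
\[
\rho_{x_1}\ge0\ \text{ in }\Omega,\qquad \rho_{x_1}\ge\ka\rho_{x_2}\ \text{ in }\Omega\cap Q_R .
\]
Then $T_s<\infty$.
\end{theorem}

The signs are preserved automatically if one makes a single change in \eqref{Bouss} and evaluates the stretching term on the wall. The trace $\theta(x_1,t)=\rho(x_1,0,t)$ obeys a closed transport equation, and the system in the channel becomes
\begin{equation}\label{wall}
\om_t+u\cdot\nabla\om=\theta_{x_1},\qquad \theta_t+u_1(x_1,0,t)\,\theta_{x_1}=0 .
\end{equation}
Here $u$ is given by the exact law \eqref{BS}, with $\psi=0$ on both walls.

\begin{theorem}\label{thm:wall}
There is an absolute constant $b_0>0$ with the following property. Let $\om_0$ be smooth, odd in $x_1$ and nonnegative in $\Omega$. Let $\theta_0$ be smooth, even, nondecreasing on $[0,\pi]$ and not constant on $[0,b_0]$. Then every smooth solution of \eqref{wall} with these data and symmetries has a finite lifespan.
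\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm:main} gives an \emph{upper} bound on the rate of blowup. Suppose that \eqref{mono} holds in $Q_R$ with a fixed $A$ up to a time $T_s<\infty$. Starting the solution at time $t$, we obtain for the same points $x$
\[
\frac{\rho(x,t)-\rho(0,t)}{|x|}\le C\ell^4\Big(\frac1{T_s-t}+A\ell+\frac E{R^2}\Big)^2 .
\]
Up to logarithms, this is the self-similar rate $(T_s-t)^{-2}$.
\item The slope $\ka$ may be arbitrarily small. Where $\rho_{x_1}\ge0$, the last condition in \eqref{mono} holds as soon as $\rho_{x_2}\le0$, or as soon as $|\rho_{x_2}|\le\rho_{x_1}/\ka$. It only excludes heavy fluid lying almost horizontally above light fluid.
\item In Corollary \ref{cor:front} one may take $u_0=0$ and any bounded nondecreasing profile $\rho_0(x_1)$ that rises by $1$ on $[0,b]$. Then \eqref{mono} holds initially with $A=0$. Negative values of $\rho_{x_1}$ of order $b^{-1}\log^{-6}(1/b)$ are tolerated later on. This is within a logarithmic factor of the initial slope $1/b$.
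\item We do not prove that the sign conditions persist up to the blowup time for any solution of \eqref{Bouss}, and we have not checked them for the solutions of \cite{CH2}. So no new singular solution of \eqref{Bouss} is constructed here. What Corollary \ref{cor:front} and Theorem \ref{thm:channel} prove for all data in their classes is an alternative: in finite time the solution either blows up or violates the stated sign conditions. Theorem \ref{thm:wall} has no hypothesis on the evolution.
\end{enumerate}
\end{remark}

From now on $\ka$ is fixed, and constants $C,c$ depend only on $\ka$. We set
\[
p=\frac{\ka}{256},\qquad P_L=[L,2L]\times[0,pL],\qquad \cC=\{d\in\R^2:\ 0\le-d_2\le\ka d_1\}.
\]
Taking convex combinations in \eqref{mono} gives
\begin{equation}\label{slopes}
\rho_{x_1}-s\rho_{x_2}\ge-A^2\qquad(0\le s\le\ka).
\end{equation}
Integrating along a segment, we obtain for $x,y\in\overline{Q_R}$
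\begin{equation}\label{cone}
\rho(x,t)\ge\rho(y,t)-A^2(x_1-y_1)\qquad\text{if }x-y\in\cC .
\end{equation}

\section{Control of the velocity field}\label{sec:velocity}
In this section and the next, the front is at unit distance from the origin. We work in the region
\[
Z=\{x\in\overline Q:\ r_0\le|x|\le20\},\qquad r_0=2^{-23}\ka .
\]
Let $G$ be the Dirichlet Green's function of $Q$. Write $G[\nu](x)=\int_QG(x,y)\nu(y)\,dy$ and $k(y)=y_1y_2(1+|y|^2)^{-2}$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:green}
There is an absolute constant $R_0\ge100$ such that the following holds for $R\ge R_0$, $x\in Z$ and $y\in Q$.
\begin{enumerate}
\item[(i)] $G(x,y)\ge c_0x_1x_2k(y)$, where $c_0>0$ is absolute, and $\int_ZG(z,y)\,dz\le Ck(y)$.
\item[(ii)] $\int_{Q_R}G(x,z)\,dz\le Cx_1x_2\log R$, and $G(x,y)\le Cx_1x_2R^{-2}$ if $|y|\ge R/2$.
\item[(iii)] If $|y|\le60$, the Green's function $G_R$ of $Q_R$ satisfies $\frac12G(x,y)\le G_R(x,y)\le G(x,y)$.
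\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:control}
There are $C_0,C_1\ge1$ with the following property. Let $R\ge R_0$, and let $\psi$ be the stream function of a field $u\in C^1(\overline{Q_R}\times[0,T])$, with $\psi=0$ on both axes. Assume one of the following on $Q_R\times[0,T]$:
\begin{enumerate}
\item[(a)] $\om\ge-A$ and $\|u(\cdot,t)\|_{L^2(Q_R)}\le E$. In this case put $\ga=C_1(A\log R+ER^{-2})$.
\item[(b)] $\om\ge0$ and $\psi\ge0$. In this case put $\ga=0$.
\end{enumerate}
Then there is a continuous function $S(t)\ge0$ such that
\begin{equation}\label{control}
\psi\ge(S-\ga)x_1x_2\ \text{ on }Z,\qquad \int_Z|\psi|\,dx\le C_0(S+\ga).
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $0\le\zeta\le1$ be a standard radial cutoff, equal to $1$ for $|x|\le R/2$ and to $0$ for $|x|\ge3R/4$. Put $\nu=\zeta(\om+A)\ge0$. Computing $-\Delta(\zeta\psi)$, we find that on $Z$
\[
\psi=G[\nu]-A\,G[\zeta]-G\big[2\nabla\zeta\cdot\nabla\psi+\psi\Delta\zeta\big].
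\]
Since $\psi=0$ on the wall, $\int_{Q_R}|\psi|\le R\int_{Q_R}|\nabla\psi|\le CR^2E$. Hence the function in the last bracket has $L^1$ norm at most $CE$, and it is supported in $|y|\ge R/2$. By Lemma \ref{lem:green}(ii),
\[
|\psi-G[\nu]|\le\ga x_1x_2\quad\text{on }Z
\]
if $C_1$ is large enough. By Lemma \ref{lem:green}(i), \eqref{control} holds with $S=c_0\int k\nu$.

(b) Let $\nu=\om\mathbf 1_{Q_{60}}$ and $H=\psi-G_R[\nu]$. The function $H$ is superharmonic in $Q_R$ and nonnegative on $\partial Q_R$, so $H\ge0$. In $Q_{60}$ it is harmonic and vanishes on the axes. In polar coordinates,
\[
H=\sum_{n\ge1}\beta_nr^{2n}\sin2n\vartheta\qquad(r<60).
\]
From $H\ge0$ and $|\sin2n\vartheta|\le n\sin2\vartheta$ we get $|\beta_n|r^{2n}\le n\beta_1r^2$ for $r<60$, that is, $|\beta_n|\le n\beta_160^{2-2n}$. Since $\sum_{n\ge2}n^29^{1-n}<2/3$ and $r^2\sin2\vartheta=2x_1x_2$, it follows that
\[
\tfrac23\beta_1x_1x_2\le H\le4\beta_1x_1x_2\qquad(r\le20).
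\]
By Lemma \ref{lem:green}(i) and (iii), \eqref{control} holds with $S=\frac12c_0\int k\nu+\frac23\beta_1$. In both cases $S$ is continuous in $t$.
\end{proof}

\section{Advance of the density front}\label{sec:front}
The two lemmas of this section make precise the two facts described in the introduction.

\medskip
\noindent\textbf{Standing assumptions.} Throughout this section, $(u,\rho)$ is a classical solution which is $(\ka,A)$-monotone on $Q_R\times[0,\tau]$, where $R\ge R_0$. The bounds \eqref{control} hold with a continuous function $S\ge0$ and a constant $\ga$. Moreover, for some $N\ge3$,
\begin{equation}\label{standing}
\begin{gathered}
\rho(0,t)=0,\qquad \rho(\cdot,0)\ge1\ \text{ on }P_1,\\
\|u(\cdot,t)\|_{L^2(Z)}\le e^N,\qquad A\le\ga\le\frac1{2\tau}.
\end{gathered}
\end{equation}
No constant below depends on $N$, $R$ or $\tau$.

\subsection{Transport of heavy fluid}
We follow the heavy fluid in a triangle which is deformed by a pure strain.

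\begin{lemma}\label{lem:transport}
There is $c>0$ such that the following holds if $A\le c$. Let $t_1\le\tau$ satisfy $\int_0^{t_1}S\,dt\le9$, and let $\La\in C^1[0,t_1]$ satisfy
\[
\La(0)=0,\qquad -\ga\le\La'\le S-\ga .
\]
Let $2^{-21}\ka\le h_0\le p$. Put $a=2e^{-\La}$ and $h=h_0e^{\La}$, and assume that $h\le\ka a$ on $[0,t_1]$. Then for $0\le t\le t_1$,
\begin{equation}\label{heavy}
\rho(\cdot,t)\ge\tfrac13\quad\text{on }[4a,16]\times[0,h/64].
\end{equation}
\end{lemma}

\begin{proof}
Since $\La\ge-\ga\tau\ge-\frac12$, we have $a<4$ and $h\ge h_0/2$. Note also that $ah=2h_0$.

Fix a smooth nondecreasing function $F$ with $F=0$ on $(-\infty,\frac12]$, $F=1$ on $[1,\infty)$ and $F'\le3$. Fix a smooth nonincreasing function $g$ with $g=1$ on $[0,1]$ and $g=0$ on $[2,\infty)$. Define
\[
f=F(\rho),\qquad \Phi(x,t)=g\Big(\frac{x_1}a+\frac{x_2}h\Big),\qquad I(t)=\int_Qf\Phi\,dx .
\]
On the support of $\nabla\Phi$ we have $h\le x_1+x_2\le2a$, so this support lies in $Z$. At $t=0$, both $f$ and $\Phi$ equal $1$ on the triangle with vertices $(1,0)$, $(2,0)$, $(1,h_0/2)$. Hence $I(0)\ge h_0/4$.

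The function $f$ is transported by $u$, and $\Phi_t=-\La'\,\nabla^\perp(x_1x_2)\cdot\nabla\Phi$. Put $\widetilde\psi=\psi-\La'x_1x_2$. This function vanishes on the axes, so integration by parts produces no boundary terms, and
\begin{equation}\label{identity}
\begin{split}
I'&=\int_Qf\,\nabla^\perp\widetilde\psi\cdot\nabla\Phi\,dx
=\int_Q\widetilde\psi\,\big(f_{x_2}\Phi_{x_1}-f_{x_1}\Phi_{x_2}\big)\,dx\\
&=\frac1h\int_Z\widetilde\psi\,|g'|\,F'(\rho)\Big(\rho_{x_1}-\frac ha\rho_{x_2}\Big)\,dx .
\end{split}
\end{equation}
By \eqref{control}, $\widetilde\psi\ge0$ on $Z$ and $\int_Z\widetilde\psi\le C(S+\ga)$. Since $h/a\le\ka$, \eqref{slopes} gives
\[
I'\ge-CA^2(S+\ga).
\]
As $\int_0^{t_1}(S+\ga)\,dt\le10$, we conclude that $I(t)\ge h_0/8$ on $[0,t_1]$ if $A$ is small enough.

The strip $x_2\le h/64$ contributes at most $2a\cdot h/64=h_0/16$ to $I(t)$. So there is a point $y$ with
\[
\rho(y,t)>\tfrac12,\qquad y_1\le2a,\qquad h/64\le y_2\le2h .
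\]
If $x\in[4a,16]\times[0,h/64]$, then $0\le y_2-x_2\le2\ka a\le\ka(x_1-y_1)$, so $x-y\in\cC$. By \eqref{cone}, $\rho(x,t)\ge\frac12-16A^2\ge\frac13$.
\end{proof}

\subsection{Production of vorticity}
Let
\[
B=\Big[\frac1{512},16\Big]\times\Big[\frac p{256},\frac p{128}\Big],
\]
which is a compact subset of the interior of $Z$.

\begin{lemma}\label{lem:prod}
There are $C,c>0$ such that if $A\le c$ and
\begin{equation}\label{source}
\int_B\rho_{x_1}(x,t)\,dx\ge\frac p{4000}\qquad(0\le t\le\tau),
\end{equation}
then
\[
\tau\le C\Big(1+N^2\int_0^\tau(S+\ga)\,dt\Big).
\]
\end{lemma}

\begin{proof}
Fix an open rectangle $U\supset B$ whose closure lies in the interior of $Z$. Fix smooth cutoffs $0\le\chi,\widetilde\chi\le1$ such that $\chi=1$ on $B$, $\supp\chi\subset U$, $\widetilde\chi=1$ on $U$, and $\widetilde\chi$ is supported in the interior of $Z$. Put
\[
\mu=(\om+A)\mathbf 1_U\ge0,\qquad \varphi=\chi^N,\qquad M(t)=\int\mu\varphi\,dx .
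\]
We have $\int\om\widetilde\chi=-\int\psi\Delta\widetilde\chi=\int\nabla\psi\cdot\nabla\widetilde\chi$. Together with \eqref{control} and \eqref{standing}, this gives two bounds on the mass of $\mu$:
\begin{equation}\label{mass}
M\le\int\mu\,dx\le C\min\{S+\ga,\,e^N\}.
\end{equation}
Since $\int u\cdot\nabla\varphi=0$, the vorticity equation yields
\begin{equation}\label{Mprime}
M'=\int\rho_{x_1}\varphi\,dx+\int\mu\,u\cdot\nabla\varphi\,dx .
\end{equation}
As $\rho_{x_1}+A^2\ge0$, the first term is at least $\int_B\rho_{x_1}-A^2|U|$. For small $A$, this is at least $\sigma:=p/8000$.

To estimate the second term, let $\Gamma(z)=-\frac1{2\pi}\log|z|$ and write $\psi=\Gamma*\mu+H$ in $U$. Then $\Delta H=A$ in $U$. By \eqref{control} and \eqref{mass}, $\|H\|_{L^1(U)}\le C(S+\ga)$. The interior gradient estimate for the harmonic function $H-A|x|^2/4$ gives $|\nabla H|\le C(S+\ga)$ on $\supp\chi$. Therefore
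\[
\Big|\int\mu\,\nabla^\perp H\cdot\nabla\varphi\,dx\Big|\le CN(S+\ga)\int\chi^{N-2}\mu\,dx .
\]
The kernel $\nabla^\perp\Gamma$ is odd, so the remaining part of the second term equals
\[
\frac12\iint\nabla^\perp\Gamma(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\mu(x)\mu(y)\,dx\,dy .
\]
From $\nabla\varphi=N\chi^{N-1}\nabla\chi$ and the mean value theorem for $s\mapsto s^{N-1}$,
\[
|\nabla\varphi(x)-\nabla\varphi(y)|\le CN^2\big(\chi(x)^{N-2}+\chi(y)^{N-2}\big)|x-y| .
\]
Using the first bound in \eqref{mass}, we arrive at
\[
\Big|\int\mu\,u\cdot\nabla\varphi\,dx\Big|\le CN^2(S+\ga)\int\chi^{N-2}\mu\,dx .
\]
Distinguishing the cases $\chi\ge1/e$ and $\chi<1/e$ shows that $\chi^{N-2}\le e^2(\chi^N+e^{-N})$. The second bound in \eqref{mass} now gives $\int\chi^{N-2}\mu\le C(1+M)$. Thus \eqref{Mprime} becomes
\[
M'\ge\sigma-CN^2(S+\ga)(1+M).
\]
Finally, $(1+M)^{-2}\ge1-2M$ and $M\le C(S+\ga)$, so
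\[
\frac d{dt}\,\frac M{1+M}=\frac{M'}{(1+M)^2}\ge\sigma-CN^2(S+\ga).
\]
Since $0\le M/(1+M)\le1$, integration over $[0,\tau]$ proves the lemma.
\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{prop:step}
There is $C_*=C_*(\ka)$ such that, if $\tau=C_*N^2$, then
\begin{equation}\label{goal}
\rho(\cdot,t)\ge\tfrac14\quad\text{on }P_{1/256}
\end{equation}
for some $t\in[0,\tau]$.
\end{proposition}

\begin{proof}
By \eqref{standing}, $A\le1/(2C_*)$. Taking $C_*$ large, we may assume that $A\le1/10$ and that Lemmas \ref{lem:transport} and \ref{lem:prod} apply. Suppose that \eqref{goal} fails for every $t\in[0,\tau]$.

\emph{Step 1: the total strain is bounded.} Let $\La(t)=\int_0^t(S-\ga)$. Suppose that $\La$ reaches the value $\log2^{11}$, and let $t_1\le\tau$ be the first time it does. Then $\int_0^{t_1}S\le\log2^{11}+\frac12<9$. Take $h_0=2^{-21}\ka$. On $[0,t_1]$ we have $h/a=h_0e^{2\La}/2\le\ka$, so Lemma \ref{lem:transport} applies. At time $t_1$,
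\[
4a=\frac1{256},\qquad \frac h{64}=\frac p{256},
\]
and \eqref{heavy} implies \eqref{goal}, contrary to our assumption. Hence $\La<\log2^{11}$ on $[0,\tau]$, and
\begin{equation}\label{strain}
\int_0^\tau S\,dt\le9 .
\end{equation}

\emph{Step 2: the right side of $B$ is heavy.} By \eqref{strain} we can apply Lemma \ref{lem:transport} again, now with $t_1=\tau$, $\La=-\ga t$ and $h_0=p$. Here $a\ge2$ and $p/2\le h\le p$. We obtain
\[
\rho(16,x_2,t)\ge\tfrac13\qquad(0\le x_2\le p/128,\ 0\le t\le\tau).
\]

\emph{Step 3: the left side of $B$ is light.} For each $t$ there is $y\in P_{1/256}$ with $\rho(y,t)<\frac14$. Let $x=(\frac1{512},x_2)$ with $p/256\le x_2\le p/128$. Then
\[
0\le x_2-y_2\le\frac p{128}\le\frac\ka{512}\le\ka(y_1-x_1),
\]
so $y-x\in\cC$. By \eqref{cone}, $\rho(x,t)\le\frac14+A^2$.

Steps 2 and 3 give $\int_B\rho_{x_1}\ge\frac p{256}(\frac1{12}-A^2)\ge\frac p{4000}$ for all $t\in[0,\tau]$. By Lemma \ref{lem:prod} and \eqref{strain}, $C_*N^2\le C(1+10N^2)$. This is false if $C_*$ is large enough.
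\end{proof}

\section{Formation of singularities}\label{sec:proofs}
Subtracting a constant, we assume that $\rho(0,t)=0$. Suppose that
\begin{equation}\label{start}
\rho(\cdot,0)\ge\la>0\ \text{ on }P_L,\qquad L\le R/R_0,
\end{equation}
and set
\[
L_n=256^{-n}L,\qquad \la_n=4^{-n}\la,\qquad s_n=\sqrt{L_n/\la_n}=8^{-n}s_0 .
\]
We look for times $0=t_0\le t_1\le\dots$ such that
\begin{equation}\label{induction}
\rho(\cdot,t_n)\ge\la_n\quad\text{on }P_{L_n}.
\end{equation}
Since $\la_n/L_n=64^n\la/L\to\infty$, a classical solution on $[0,T]$ cannot satisfy \eqref{induction} for all $n$ with $t_n\le T$.

To pass from $n$ to $n+1$, we apply Proposition \ref{prop:step} to the rescaled solution
\begin{equation}\label{rescale}
\frac{s_n}{L_n}\,u(L_nx,t_n+s_nt),\qquad \frac1{\la_n}\,\rho(L_nx,t_n+s_nt).
\end{equation}
The parameters $R$, $A$, $E$ become $R/L_n$, $s_nA$, $s_nL_n^{-2}E$. If the standing assumptions hold for \eqref{rescale} with $N=N_n$ and $\tau=C_*N_n^2$, we obtain $t_{n+1}$ with
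\begin{equation}\label{increment}
t_{n+1}-t_n\le C_*s_nN_n^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first assume \eqref{start}. Put
\[
\ell_n=\log(R/L_n),\qquad N_n=2\ell_n,\qquad \tau_n=C_*s_nN_n^2 .
\]
Since $2\ell_0\ge2\log100$, we have $N_n\ge3$. Enlarging $R_0$ if necessary, we may assume $R_0\ge256$, so that $\ell_n\le(n+1)\ell_0$. We claim that the two inequalities
\begin{equation}\label{impossible}
T\ge2\tau_0,\qquad C_1\tau_0\big(A\ell_0+ER^{-2}\big)\le\tfrac12
\end{equation}
cannot both hold.

Assume that they do. Then $\sum_n\tau_n\le\tau_0\sum_n(n+1)^28^{-n}<2\tau_0\le T$, so every step takes place inside $[0,T]$. By Lemma \ref{lem:control}(a), the rescaled solution satisfies \eqref{control} with
\[
\ga=C_1s_n\big(A\ell_n+ER^{-2}\big)\ge s_nA .
\]
Since $(n+1)^3\le8^n$,
\[
\ga\,C_*N_n^2=C_1\tau_n\big(A\ell_n+ER^{-2}\big)\le C_1\tau_0\big(A\ell_0+ER^{-2}\big)\le\tfrac12 .
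\]
In particular $\ga\le1$, and the rescaled energy bound is
\[
s_nL_n^{-2}E=e^{2\ell_n}s_nER^{-2}\le e^{N_n}.
\]
So the standing assumptions hold at every step. We obtain \eqref{induction} for all $n$ with $t_n\le T$, which is impossible. This proves the claim.

Because $\tau_0=4C_*\ell_0^2\sqrt{L/\la}$, the failure of \eqref{impossible} gives
\begin{equation}\label{rect}
\frac\la L\le C\ell_0^4\Big(\frac1T+A\ell_0+\frac E{R^2}\Big)^2 .
\end{equation}

Now let $x\in Q$ satisfy $x_2\ge\ka x_1$ and $|x|\le\ka R/(2R_0)$. Put $L=2x_2/\ka$. Then $|x|\le L\le2|x|/\ka\le R/R_0$, and so $\ell_0\le\ell$. For $y\in P_L$ we have
\[
0\le x_2-y_2\le x_2\le\ka(L-x_1)\le\ka(y_1-x_1).
\]
By \eqref{cone}, $\rho(\cdot,0)\ge\la:=\rho(x,0)-2LA^2$ on $P_L$. If $\la\le0$, then \eqref{main} is immediate. Otherwise it follows from \eqref{rect}.
\end{proof}

For smooth symmetric solutions in the channel, $\psi=0$ on $\partial\Omega$, and
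\[
\frac12\frac d{dt}\|u\|_{L^2(\Omega)}^2=\int_\Omega\psi\rho_{x_1}\,dx=-\int_\Omega\rho u_2\,dx .
\]
Hence, for $t\le T$,
\begin{equation}\label{energy}
\|u(\cdot,t)\|_{L^2(\Omega)}\le E_T:=\|u_0\|_{L^2(\Omega)}+\pi T\|\rho_0\|_{L^\infty}.
\end{equation}
The same holds for \eqref{wall}, with $\theta$ in place of $\rho$.

\begin{proof}[Proof of Corollary \ref{cor:front}]
Suppose that $T_s>T_b$. For small $b$ we have $T_b\le1$, so \eqref{energy} gives $E\le\pi K$. Apply Theorem \ref{thm:main} with $R=b^{1/5}$, $T=T_b$ and $x=(b,b)$. Since $\ell\le\log(1/b)$, we get
\[
1\le C'\Big(\frac2C+\pi Kb^{1/10}\log^2\frac1b\Big)^2 .
\]
Here $C'$ depends only on $\ka$, and $C$ is the constant in the definition of $T_b$. This is false if we first choose $C$ large and then $b_*$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:channel}]
We may assume that $\ka\le1$ and $R\le\pi$. The cell $\Omega$ is invariant under the flow, and $\rho_{x_1}\ge0$ there. So $\om\ge0$ in $\Omega$, and $\psi\ge0$ by the maximum principle. Thus the solution is $(\ka,0)$-monotone in $Q_R$, and this remains true if we decrease $\ka$.

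Choose $L\le R/R_0$ such that $\rho_0(x_1,0)>\rho_0(0,0)$ on $[L,2L]$. By continuity, \eqref{start} holds for some $\la>0$ once $\ka$ is small enough. Fix $T<T_s$. By Lemma \ref{lem:control}(b), the rescaled solutions satisfy the standing assumptions with $A=\ga=0$ and
\[
N_n=\log\big(e^3+E_T\la_n^{-1/2}L_n^{-3/2}\big)\le N_0+10n .
\]
The induction cannot run forever inside $[0,T]$. Hence \eqref{increment} gives
\begin{equation}\label{lifespan}
T\le C_*\sum_{n\ge0}s_nN_n^2\le C\sqrt{L/\la}\;\log^2\big(e^3+E_T\la^{-1/2}L^{-3/2}\big).
\end{equation}
Since $E_T$ grows linearly in $T$, this bounds $T$, and therefore $T_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
Put $\rho(x,t)=\theta(x_1,t)-\theta_0(0)$. The one-dimensional flow of $u_1(\cdot,0,t)$ preserves the interval $[0,\pi]$ and the order of its points. So $\rho(0,t)=0$ and $\rho_{x_1}\ge0$ in $\Omega$, and consequently $\om\ge0$ and $\psi\ge0$. Since $\rho_{x_2}=0$, the inequalities \eqref{mono} hold with $\ka=1$ and $A=0$. With $b_0=\pi/R_0$, condition \eqref{start} holds for $R=\pi$, $L=b_0$ and $\la=\theta_0(b_0)-\theta_0(0)$. The system \eqref{wall} is invariant under the rescaling \eqref{rescale}.

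Apart from the constancy of $\rho(0,t)$, the transport equation for $\rho$ was used only in Lemma \ref{lem:transport}. So it suffices to prove \eqref{heavy} for \eqref{wall}, with $\ga=0$. Let $X(t)$ be the particle on the wall with $X(0)=1$. Then $\dot X=-\psi_{x_2}(X,0,t)\le0$. By \eqref{control}, $\dot X\le-SX$ as long as $X\ge r_0$. Since $\La'\le S$ and $a\ge h\ge r_0$,
\[
X(t)\le\max\{r_0,e^{-\La(t)}\}\le4a .
\]
By monotonicity, $\rho\ge1$ for $X(t)\le x_1\le16$, which gives \eqref{heavy}. The proof of Theorem \ref{thm:channel} now applies, and the lifespan obeys \eqref{lifespan}.
\end{proof}

\section{Appendix: Estimates for the Green's function}
\begin{proof}[Proof of Lemma \ref{lem:green}]
Identify $\R^2$ with $\mathbb C$. The map $x\mapsto x^2$ takes $Q$ conformally onto the upper half-plane, so
\[
G(x,y)=\frac1{2\pi}\log\frac{|x^2-\bar y^2|}{|x^2-y^2|},\qquad
|x^2-\bar y^2|^2=|x^2-y^2|^2+16x_1x_2y_1y_2 .
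\]
The inequalities $1-1/s\le\log s\le s-1$ give
\begin{equation}\label{G1}
\frac4\pi\,\frac{x_1x_2y_1y_2}{(|x|^2+|y|^2)^2}\le G(x,y)\le\frac4\pi\,\frac{x_1x_2y_1y_2}{|x^2-y^2|^2}.
\end{equation}
We also have $|x^2-\bar y^2|=|\bar x^2-y^2|\le|x^2-y^2|+4x_1x_2$, and $|x+y|\ge\max\{|x|,|y|\}$ in $Q$. Hence
\begin{equation}\label{G2}
G(x,y)\le\frac2\pi\,\frac{x_1x_2}{|x-y|\max\{|x|,|y|\}} .
\end{equation}

(i) The lower bound follows from \eqref{G1} and $|x|\le20$. If $|y|\ge40$, the integral bound follows from \eqref{G1} as well. If $|y|\le40$, then \eqref{G2} and the symmetry of $G$ give $G(z,y)\le y_1y_2/(r_0|z-y|)$ for $z\in Z$, and we integrate over $Z$.

(ii) Both bounds follow from \eqref{G2}, since $r_0\le|x|\le20\le R/4$.

(iii) By reflection in the arc, $G_R(x,y)=G(x,y)-G(x,y^*)$ with $y^*=R^2y/|y|^2$. For $|x|\le20$ and $|y|\le60$, the upper bound in \eqref{G1} gives $G(x,y^*)\le C'x_1x_2y_1y_2R^{-4}$ with an absolute constant $C'$. By the lower bound in \eqref{G1}, this is at most $\frac12G(x,y)$ once $R$ exceeds an absolute constant.
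\end{proof}

\end{document}
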